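\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\smpl}{\mathcal{S}}
\newcommand{\K}{\kappa}

\begin{document}

\begin{frontmatter}

\title{On the genus of sparse numerical semigroups and a short proof of the
classification of the limit ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contiero, Moreira and Veloso classified limit sparse semigroups and deduced a
sharp upper bound for the genus of sparse semigroups. We give a short proof of
both results. The bound comes from one explicit injection of nongaps into pairs
of consecutive gaps, and the classification is the case in which this injection
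is onto. The same argument serves for even and odd Frobenius numbers.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A numerical semigroup $\sH$ of genus $g$ and Frobenius number $\ell_g=2g-\K$ is
called \emph{sparse} when it contains no two consecutive integers below
$\ell_g$. This class, which includes the Arf semigroups, is due to
Munuera--Torres--Villanueva \cite{MTV}. For $\K=2r$ and $g\geq 4r-1$, they
obtained the estimate $g\leq 6r-m$, where $m$ is the multiplicity of $\sH$
\cite[Theorem 3.1]{MTV}. The sharp result was found by Contiero--Moreira--Veloso
\cite{CMV}: one has $g\leq 2\K-1$, unless $\ell_g$ is odd and all the nongaps
below it are even. They also determined the \emph{limit} sparse semigroups,
those with $g=2\K-1$, and applied their list to Weierstrass points. Later work
includes generalisations \cite{TV} and enumeration algorithms \cite{RBT}, but we
know of no other proof of the bound or of the classification.

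In this work, we prove both by a single argument. The proof in \cite{CMV} has
three separate classifications, according to the parities of $\ell_g$ and $m$
(Theorems 3.5, 3.8 and 3.9 there). Two of them split further by the size of $m$
and end with an analysis of the nongaps modulo $3$. The bound is then obtained,
once for each parity of $\ell_g$, by reducing to the limit case and inspecting
the list (Proposition 2.2, Lemma 2.3 and Corollaries 3.7 and 3.11 there). Here
the bound comes first, and the reduction, the separation by parity and the
analysis modulo $3$ are not needed.

Section \ref{sec:leaps} sets up the injection (Proposition \ref{prop:inj}).
Several ingredients are taken from \cite{CMV}: the count of single and double
leaps, the idea of subtracting nongaps from the last single leap, the use of the
single leaps below $m$, and the parity observation behind Lemma \ref{lem:last}.
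Subtraction only accounts for the nongaps that precede the last single leap. The
new step is a formula that assigns single leaps to the later nongaps as well, in
such a way that the sparse property rules out collisions.

In Section \ref{sec:limit} we compare the sizes of the domain and the target of
this map. This gives the bound, and shows that in the remaining limit cases the
map is a bijection, from which the semigroup can be read off
(Theorem \ref{thm:main}). The five statements of \cite[Section 3]{CMV} mentioned
above are recovered in Corollaries \ref{cor:even} and \ref{cor:odd}. Neither
section relies on any result from the literature.

Finally, Section \ref{sec:weier} recalls the consequences for Weierstrass
points.

\section{Leaps of sparse semigroups}\label{sec:leaps}

Write $\N=\{0,1,2,\dots\}$. Throughout, $\sH$ is a \emph{numerical semigroup},
that is, a submonoid of $\N$ with finite complement
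$\{1=\ell_1<\dots<\ell_g\}$, where the \emph{genus} $g$ is at least $1$. The
$\ell_i$ are the \emph{gaps}, $\ell_g$ is the \emph{Frobenius number}, and we
put $\K:=2g-\ell_g$. The elements of $\sH$ are the \emph{nongaps}, and the least
positive one is the \emph{multiplicity} $m$. The nongaps below $\ell_g$,
including $0$, will be called \emph{small}. We use the notation
$\sH_k:=\{0,k+1,k+2,\dots\}$. Since $\sH$ is closed under addition,
\begin{equation}\label{eq:sub}
\text{if $\ell$ is a gap and $n<\ell$ is a nongap, then $\ell-n$ is a gap.}
\end{equation}
The semigroup is \emph{sparse} if $\ell_{i+1}-\ell_i\leq 2$ for $1\leq i<g$.
This amounts to the following:
\begin{equation}\label{eq:sparse}
\text{if $n$ is a small nongap, then $n+1$ is a gap.}
\end{equation}

Let $\sH$ be sparse. A pair $(\ell_i,\ell_{i+1})$ is a \emph{single leap} or a
\emph{double leap} according as $\ell_{i+1}-\ell_i$ is $1$ or $2$. We record a
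single leap by its first entry, and so consider the set
$$\smpl:=\{x \, ; \, x \text{ and } x+1 \text{ are gaps}\},$$
which contains $1,\dots,m-2$. Let $S=\#\smpl$, and let $D$ be the number of
double leaps. Each double leap passes over one nongap, so there are $D+1$ small
nongaps. Counting the leaps and adding their lengths, we get $g=1+S+D$ and
$\ell_g=1+S+2D$. Hence, as in \cite[Theorem 2.1]{CMV},
\begin{equation}\label{eq:count}
\K=S+1 \qquad\text{and}\qquad g-(2\K-1)=D-S .
\end{equation}

We therefore have to compare $D$ with $S$. The first step is to find a single
leap near $\ell_g$.

\begin{lemma}\label{lem:last}
Let $\sH$ be a sparse semigroup with $m<\ell_g$. Then either some $a\in\smpl$
satisfies $\ell_g\leq a+m$, or $\ell_g$ is odd and all small nongaps are even.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $\ell_g-m$ is a gap. If there is no such $a$, all the leaps
from $\ell_g-m$ to $\ell_g$ are double. Then $m$ is even and
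$\ell_g,\ell_g-2,\dots,\ell_g-m$ are gaps. Subtracting multiples of $m$ from
these, we see that every integer in $[0,\ell_g]$ with the parity of $\ell_g$ is
a gap. As $0$ is a nongap, this parity is odd.
\end{proof}

Any single leap now produces many others.

\begin{proposition}\label{prop:inj}
Let $\sH$ be a sparse semigroup, let $a\in\smpl$, and let $A$ be the set of
small nongaps $n\leq a+m-2$. Then
$$
\varphi(n):=
\begin{cases}
a-n & \text{if } n<a,\\
a+m-(n+1) & \text{if } n>a
\end{cases}
$$
defines an injection $\varphi\colon A\to\smpl$.
\end{proposition}

\begin{proof}
If $n<a$, then $a-n$ and $a+1-n$ are gaps by \eqref{eq:sub}. If $n>a$, then
$1\leq\varphi(n)\leq m-2$. In both cases $\varphi(n)\in\smpl$. Each branch is
injective. If $\varphi(n')=\varphi(n)$ with $n'<a<n$, then $n+1=n'+m$ is a
nongap, contrary to \eqref{eq:sparse}.
\end{proof}

\section{The genus bound and limit sparse semigroups}\label{sec:limit}

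Following \cite{CMV}, a sparse semigroup is said to be \emph{limit} when $S=D$,
which by \eqref{eq:count} means $g=2\K-1$. The next theorem treats these
semigroups together with those of larger genus.

\begin{theorem}[Contiero--Moreira--Veloso]\label{thm:main}
Let $\sH$ be a sparse semigroup with $\ell_g=2g-\K$ and $g\geq 2\K-1$. Then one
of the following holds:
\begin{enumerate}
\item[(a)] $\ell_g$ is odd and all small nongaps are even;
\item[(b)] $g=2\K-1$, $\K\geq 2$, and $\sH=3\N\cup\sH_{3\K-2}$;
\item[(c)] $g=2\K-1$, $\K\geq 5$ is odd, and
$$\sH=\{\K,\K+2,\dots,2\K-3\}\cup\{2\K,2\K+2,\dots,3\K-3\}\cup\sH_{3\K-2}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (a) fails; in particular $g\geq 2$. We have $S\leq D$ by
\eqref{eq:count}, and $S+D=g-1\geq 1$. So $D\geq 1$, that is, $m<\ell_g$. By
Lemma \ref{lem:last}, $\smpl$ is nonempty and $a:=\max\smpl$ satisfies
$\ell_g\leq a+m$. Let $\varphi\colon A\to\smpl$ be the corresponding injection.

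\smallskip
\emph{The bound.} If $\ell_g<a+m$, then $A$ contains all the $D+1$ small
nongaps. If $\ell_g=a+m$, the only one it can miss is $\ell_g-1$. Since
$\#A\leq S\leq D$, we conclude that
$$\ell_g=a+m,\qquad S=D,\qquad \text{and $\varphi$ is a bijection.}$$
By \eqref{eq:count}, $\K\geq 2$, $g=2\K-1$ and $\ell_g=3\K-2$.

\smallskip
\emph{The classification.} All the leaps from $a+1$ to $\ell_g=a+m$ are double.
Thus $m$ is odd, and the small nongaps above $a$ are $a+2,a+4,\dots,a+m-1$. If
$m=3$, every integer not divisible by $3$ is adjacent to a multiple of $3$, so
\eqref{eq:sparse} gives (b). Let $m\geq 5$. The values of the second branch of
$\varphi$ are even and less than $m$, so all other elements of $\smpl$ come from
the first branch:
\begin{equation}\label{eq:onto}
\text{if $x\in\smpl$ is odd or greater than $m$, then $a-x$ is a small nongap.}
\end{equation}
Taking $x=1,3,\dots,m-2$ and subtracting $a-x$ from $\ell_g=a+m$, we find that
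$$m+1,\ m+3,\ \dots,\ 2m-2 \quad\text{are gaps.}$$
There are no three consecutive gaps $x,x+1,x+2$ above $m$, since
\eqref{eq:onto} would make $a-x-1$ and $a-x$ consecutive small nongaps. Hence
$$m,\ m+2,\ \dots,\ 2m-3 \quad\text{are nongaps.}$$
It follows that $3m-1=(m+2)+(2m-3)$ and $3m$ are both nongaps. By
\eqref{eq:sparse}, $\ell_g\leq 3m-2$, that is, $a\leq 2m-2$. On the other hand,
$a\geq m-2>1$, and $a-1$ is a nongap by \eqref{eq:onto}, so $a>m$. The nongaps
just listed leave no element of $\smpl$ in $[m,2m-3]$. Therefore $a=2m-2$, whence
$\ell_g=3m-2$ and $m=\K$. All the small nongaps, below and above $a$, have now
been found, and they are those of (c).
\end{proof}

\begin{remark}\label{rem:converse}\upshape
Conversely, the sets in (b) and (c) are limit sparse semigroups. Closure under
addition is clear in (b). In (c), two elements of the first block have an even
sum that is at least $2\K$, and any other sum of two positive elements is at
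least $3\K$. Both sets satisfy \eqref{eq:sparse}, have Frobenius number $3\K-2$
and have $\K$ small nongaps, so their genus is $2\K-1$.

For instance, take $\K=7$ in (c). The small nongaps are $0,7,9,11,14,16,18$, and
$a=12$. The map $\varphi$ sends the first six of them to $12,5,3,1,4,2$, which
are all the elements of $\smpl$.
\end{remark}

To recover the statements in the form given in \cite{CMV}, we only have to
specify the parity of $\K$. For an even Frobenius number we obtain
\cite[Theorem 3.5 and Corollary 3.7]{CMV}.

\begin{corollary}\label{cor:even}
A sparse semigroup $\sH$ with $\ell_g=2g-2r$ has $g\leq 4r-1$, with equality if
and only if $\sH=3\N\cup\sH_{6r-2}$.
\end{corollary}

\begin{proof}
Only case (b) of Theorem \ref{thm:main} allows $\K=2r$. The converse is in
Remark \ref{rem:converse}.
\end{proof}

For an odd Frobenius number we obtain \cite[Theorems 3.8 and 3.9 and Corollary
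3.11]{CMV}. As there, \emph{$r$-hyperelliptic} means having exactly $r$ even
gaps.

\begin{corollary}\label{cor:odd}
Let $\sH$ be a sparse semigroup with $\ell_g=2g-(2r+1)$ and $g\geq 4r+1$.
\begin{enumerate}
\item If $g>4r+1$, or if $m$ is even, then all small nongaps are even and $\sH$
is $r$-hyperelliptic.
\item If $m$ is odd, then $g=4r+1$, and either $\sH=3\N\cup\sH_{6r+1}$, or $r>1$
and $\sH=\langle 2r+1,2r+3,\dots,4r-1\rangle\cup\sH_{6r+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\K=2r+1$. In case (a), $m$ is a small nongap
or equals $\ell_g+1$, so it is even. Moreover there are $(\ell_g+1)/2=g-r$ odd
gaps, hence $r$ even ones. In cases (b) and (c), $m$ is odd and $g=4r+1$. In
(c), each element of the second block is a sum of two elements of the first,
which gives the stated form of $\sH$.
\end{proof}

\section{On Weierstrass points}\label{sec:weier}

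We close with two applications drawn in \cite[Section 4]{CMV}, for which no
novelty is claimed. Curves are smooth, irreducible and projective, over an
algebraically closed field of characteristic zero. The \emph{Weierstrass
semigroup} of a point $P$ on a curve is the set of pole orders at $P$ of the
rational functions that are regular elsewhere.

By the results of Pinkham \cite{P} and Rim--Vitulli \cite{RV}, every
hyperordinary semigroup $m\N\cup\sH_k$, with $1<m<k$, is the Weierstrass
semigroup of some point. Torres \cite[Theorem A]{T} proved that a curve of genus
$g\geq 6r+4$ is a double covering of a curve of genus $r$ if it has a point whose
semigroup contains $4r$ and $4r+2$ and has exactly $r$ elements in $[1,4r]$, all
of them even.

\begin{corollary}
Let $\sH$ be a sparse semigroup.
\begin{enumerate}
\item If $\sH$ is limit and $\ell_g$ is even, then $\sH$ is a Weierstrass
semigroup.
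\item If $\ell_g=2g-(2r+1)$ and $g\geq 6r+4$, then any curve having a point with
semigroup $\sH$ is a double covering of a curve of genus $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\sH$ is hyperordinary, by Corollary \ref{cor:even}. In the
second, Corollary \ref{cor:odd} shows that $\sH$ has no odd element below
$\ell_g$, which exceeds $4r$, and that the semigroup $\{n \, ; \, 2n\in\sH\}$ has
genus $r$. The gaps of the latter are all less than $2r$, so $\sH$ satisfies the
hypothesis of Torres' theorem.
\end{proof}

\end{document}
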